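# Diversity, Uncertainty and the Time to an Outbreak

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how long a large group of conditional cooperators remains in a metastable state when its members have diverse thresholds and imperfect information. The waiting time is exponential in the size of the group, and we give an exact variational formula for the exponent without assuming detailed balance. With it we settle a prediction of Huberman and Glance, according to which diversity hastens outbreaks by acting as extra uncertainty. We prove that a symmetric spread of thresholds does shorten the wait, by an exponential factor. We also prove that it is exponentially less effective than the uncertainty which produces the same average dynamics. For Gaussian errors of width $\sigma$ we evaluate the exponent, for any distribution of thresholds with finite variance, to within an additive term of order $\ln(1/\sigma)$.

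# 1 Introduction

A group whose members would all gain from cooperating may nevertheless fail to get started [1]. If each member contributes only when enough others appear to do so, general defection and general cooperation can both sustain themselves. Passing from one to the other then requires a rare coincidence of individual errors. Since people differ in how much participation they demand before joining [2], one would like to know how these differences affect the wait.

Building on [3, 4], Huberman and Glance [5] argued that a normal spread of thresholds of width $\sigma'$ converts an uncertainty $\sigma$ into $\tilde\sigma=\sqrt{\sigma^2+\sigma'^2}$, and so brings the outbreak forward. Simulations of twelve agents supported the direction of the effect. Their argument, however, concerns the average dynamics, whereas outbreaks are large fluctuations. Does diversity really shorten the wait in a large group? If so, does it do as much as the corresponding uncertainty?

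Later work covers two special situations. Identical agents form a birth and death chain, which can be solved for any kind of noise [6, 7]. Diverse agents with logistic errors form the random field Curie–Weiss model, whose escape times are known sharply [8, 9]. Both solutions rest on detailed balance, which fails when diversity is combined with the Gaussian errors of [5]. Bouchaud [10] has singled out decision rules without detailed balance as an open challenge.

Other studies of heterogeneity point in different directions. Fixed and fluctuating preferences give the same average dynamics under a balancing condition [11], which our model satisfies. Diverse preferences can reduce the variance of collective fluctuations [12]. On the other hand, heterogeneous infectivity or connectivity hastens rare events in epidemic and network models [13, 14].

In this paper we answer both questions. Let $e^{nV(\sigma,\sigma')+o(n)}$ be the lifetime of the metastable state of a bistable group of $n$ agents. We prove that $V$ exists and that, for $\sigma'>0$,

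$$V\big(\sqrt{\sigma^2+\sigma'^2},\,0\big)\;<\;V(\sigma,\sigma')\;<\;V(\sigma,0). \tag{1.1}$$

Neither the noise nor the diversity needs to be small, and both inequalities extend well beyond the Gaussian case.

Section 2 describes the model. In Section 3 we derive the exponent. The general strategy is that of Freidlin and Wentzell [15], and large deviations of disordered mean-field dynamics over finite times go back to [16]. What makes comparisons possible here is a reduction to one scalar Riccati equation with a nonnegative multiplier. In Section 4 we prove Eq. 1.1 and its extensions, give a comparison valid for groups of any size, and measure the error made by renormalizing the uncertainty. Section 5 discusses the results and their limits.

# 2 The Dynamics of a Diverse Group

**Thresholds and responses**

Agent $i$ either cooperates ($x_i=1$) or defects ($x_i=0$), and $f=\frac1n\sum_i x_i$ is the fraction cooperating. Each agent reevaluates its choice at the rings of its own Poisson clock of rate one. It then cooperates with probability $\rho_{\theta_i}(f)$, where $\theta_i$ is its type. Information is not delayed.

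Types are drawn independently from a common distribution and never change. We write $\langle\cdot\rangle$ for the average over this distribution and set $\bar\rho=\langle\rho_\theta\rangle$. Probabilities $\mathbb P$ and expectations $\mathbb E$ are conditional on the types. Limits in $n$ hold for almost every sequence of types, since we use the strong law of large numbers only countably often.

In [5] an agent cooperates if its perception, normal with mean $1-p+(2p-1)f$, exceeds $f_{crit}$ plus a personal bias $b$. Measuring errors and biases in units of $2p-1>0$ gives

$$\rho_\theta(f)=\Phi\Big(\frac{f-\theta}{\sigma}\Big),\qquad \theta=\theta_0+b, \tag{2.1}$$

where $\Phi$ is the standard normal distribution function and $\theta_0=(f_{crit}-1+p)/(2p-1)$. In a bistable group with normal biases, defection is the metastable state when $f_{crit}<1/2$, that is, when $\theta_0<1/2$.

More generally, we make two assumptions.

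**(A)** The functions $\rho_\theta:[0,1]\to(0,1)$ are nondecreasing, independent of $n$, and have a common Lipschitz constant $L$. Also, $\langle\ln(1/\rho_\theta(0))\rangle<\infty$.

**(B)** There are points $0<f_-<f_*<f_+\le1$ such that $\bar\rho(f)-f$ is positive on $[0,f_-)$, negative on $(f_-,f_*)$, and positive on $(f_*,f_+)$.

Eq. 2.1 satisfies (A) whenever the thresholds have finite variance. The point $f_-$ is the defecting equilibrium and $f_*$ is the critical mass.

We start with everyone defecting and let $t_a$ be the first time at which $f\ge a$. An outbreak is the arrival at a level $a\in(f_*,f_+)$. The collapse of cooperation is treated by exchanging the two actions.

**Free agents**

Attach an independent uniform number in $[0,1]$ to each ring, and let the agent cooperate when this number is at most its response. This construction preserves the ordering of initial states and of response functions.

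Given a deterministic history $u(t)$, the *free agents driven by $u$* use the same rings and numbers, but respond to $u(t)$ instead of $f(t)$. They are independent of one another. Induction over the rings gives two comparisons.

**(C1)** Free agents that start above the real ones stay above them as long as $f\le u$.

**(C2)** Free agents that start below the real ones stay below them as long as their own average is at least $u$.

We also need two standard estimates. First, a Poisson tail bound shows that for any $\epsilon,K>0$ and all small enough $h$,

$$\mathbb P(\text{more than }\epsilon n\text{ rings in a given interval of length }h)\le(eh/\epsilon)^{\epsilon n}\le e^{-Kn}. \tag{2.2}$$

Second, let $\bar\rho_n=\frac1n\sum_i\rho_{\theta_i}$, which converges uniformly to $\bar\rho$. Then

$$Z(t)=f(t)-f(0)-\int_0^t\big[\bar\rho_n(f)-f\big]\,dt' \tag{2.3}$$

is a martingale with jumps of size $1/n$ and total jump rate at most $n$. By the exponential martingale inequality, the probability that it oscillates by a given amount in a given time is at most $2e^{-\gamma n}$, with $\gamma>0$ independent of the initial state.

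Over bounded times the group therefore follows $\dot f=\bar\rho(f)-f$. For normal biases $\bar\rho(f)=\Phi((f-\theta_0)/\tilde\sigma)$, so the renormalization of [5] is exact for the average dynamics.

# 3 The Time to an Outbreak

**The cost of a history**

Fix $a\in(f_-,f_*)$. A *history leading to $a$* is a Lipschitz function $u:[0,T]\to[0,a]$ with $u(T)=a$, for any $T>0$. A *multiplier* is a nonnegative measure $\lambda$ on $[0,T]$ consisting of a bounded density and finitely many atoms. We write $\Gamma$ for its accumulated mass and $|\lambda|$ for its total mass.

Consider a free agent of type $\theta$, driven by $u$, which initially cooperates with probability $\rho_\theta(f_-)$. We call this the *equilibrium start*. Define

$$\Lambda_\theta=\ln\mathbb E\exp\int x(t)\,d\lambda(t).$$

Let $z_1$ and $z_0$ be the parts of this expectation, taken up to time $t$, that come from $x(t)=1$ and $x(t)=0$. They obey

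$$dz_1=[\rho_\theta(u)(z_0+z_1)-z_1]\,dt+z_1\,d\lambda,\qquad d(z_0+z_1)=z_1\,d\lambda.$$

Hence $y_\theta=z_1/(z_0+z_1)$ starts at $\rho_\theta(f_-)$ and satisfies

$$dy_\theta=[\rho_\theta(u)-y_\theta]\,dt+y_\theta(1-y_\theta)\,d\lambda,\qquad \Lambda_\theta=\int y_\theta\,d\lambda. \tag{3.1}$$

At an atom, $t$ is held fixed while $\Gamma$ runs continuously through the atom's mass. In the variable $t+\Gamma$, Eq. 3.1 is an ordinary scalar differential equation, so the usual comparison principle applies.

Now set

$$I(u)=\sup_\lambda\Big[\int u\,d\lambda-\langle\Lambda_\theta\rangle\Big],\qquad V_a=\inf_u I(u),\qquad V=\sup_{f_-<a<f_*}V_a, \tag{3.2}$$

where the infimum is over histories leading to $a$. The result of this section is the following.

*Under (A) and (B), for every $a'\in(f_*,f_+)$,*

$$\lim_{n\to\infty}\frac1n\ln\mathbb E\,t_{a'}=V,\qquad\text{and}\qquad\frac1n\ln t_{a'}\to V\ \text{ in probability}. \tag{3.3}$$

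It suffices to bound $t_{a'}$ from below in probability and from above in mean. Both bounds use a continuity property of the cost.

Let $I_\epsilon(u)$ be defined like $I(u)$, with $\int(u+\epsilon)\,d\lambda$ in place of $\int u\,d\lambda$ and with $\Lambda_\theta$ unchanged. An agent may start at 1 and never reevaluate, so $\langle\Lambda_\theta\rangle\ge|\lambda|-C_T$, where $C_T=T+\langle\ln(1/\rho_\theta(0))\rangle$. For $|\epsilon|\le(1-a)/2$, only multipliers with $|\lambda|\le2C_T/(1-a)$ can therefore do better than $\lambda=0$. It follows that

$$0\le I_\epsilon(u)\le C_T,\qquad|I_\epsilon(u)-I(u)|\le\frac{2C_T|\epsilon|}{1-a}. \tag{3.4}$$

**Outbreaks come no sooner**

Fix $a\in(f_-,f_*)$, $0<\eta<a-f_-$ and $K>V_a$. For large $n$, the drift in Eq. 2.3 is at most some $-c<0$ on $[f_-+\eta/2,\,a]$. Choose $S\ge2/c$ with $e^{-S}\le\eta$.

Call a time block of length $2S$ *quiet* if $Z$ oscillates by less than $\eta/3$ on it. In a quiet block preceding $t_a$, the drift brings $f$ to $f_-+\eta/2$ or below during the first half. A later rise above $f_-+\eta$ would require $Z$ to increase by at least $\eta/2-1/n$. Thus $f\le f_-+\eta$ throughout the second half. By the Markov property we can fix $N$ so that $N$ consecutive blocks contain a quiet one except with probability $O(e^{-Kn})$.

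We now estimate $\mathbb P(j<t_a\le j+1)$ for an integer $j\ge0$. If $j\ge2NS+1$, take the $N$ blocks ending at time $j-1$ and let $s$ be the end of a quiet one. For smaller $j$, take $s=-1$, letting the clocks run at negative times while the real agents are held at 0. In both cases $s$ has at most $N$ possible values, $f\le f_-+\eta$ on $[s-S,s]$, and $1\le t_a-s\le T:=2NS+3$.

For each possible value of $s$, put $\xi_i=1$ if agent $i$ has no ring in $[s-S,s]$, or if its last uniform number there is at most $\rho_{\theta_i}(f_-+\eta)$. Put $\xi_i=0$ otherwise. On the event considered, $x_i(s)\le\xi_i$. The $\xi_i$ are independent of each other and of later rings, and

$$0\le\mathbb P(\xi_i=1)-\rho_{\theta_i}(f_-)\le(L+1)\eta.$$

Their joint law therefore has density at most $e^{n(w(\eta)+o(1))}$ relative to the equilibrium start, where

$$w(\eta)=\big\langle\ln\big(1+(L+1)\eta/\rho_\theta(0)\big)\big\rangle.$$

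By (A) and dominated convergence, $w(\eta)\to0$ as $\eta\to0$.

Next, lay a grid of mesh $h<1$ starting at $s$. By Eq. 2.2, outside an event of probability $O(e^{-Kn})$, $f$ varies by at most $\epsilon$ in each cell up to $t_a$. At each grid point before $t_a$, define $u$ by rounding $f+\epsilon$ up to a multiple of $\epsilon$ and truncating at $a$. Interpolate linearly between these points.

After a shift of time, $u$ is a history leading to $a$. It belongs to a finite family that depends on neither $n$ nor $j$, and it satisfies $f\le u\le f+3\epsilon$.

By (C1), the free agents started from $\xi$ and driven by $u$ have an average of at least $u-3\epsilon$ throughout. For a fixed $u$ and the equilibrium start, Markov's inequality bounds the probability of this by

$$\exp\Big[-n\int(u-3\epsilon)\,d\lambda+\sum_i\Lambda_{\theta_i}\Big]$$

for every multiplier. Choosing nearly optimal multipliers and summing over $s$ and $u$, we obtain, uniformly in $j$,

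$$\mathbb P(j<t_a\le j+1)\le\exp\Big\{-n\Big[V_a-w(\eta)-\frac{6C_T\epsilon}{1-a}-o(1)\Big]\Big\}.$$

Take $\eta$ small, then $\epsilon$ small, and sum over $j$. This gives $\mathbb P(t_a\le e^{n(V_a-\delta)})\to0$ for $0<\delta<V_a$. Since $t_{a'}\ge t_a$ for all $a<f_*$, the lower bound follows. (If $V=0$, Eq. 2.2 already gives it.)

**Outbreaks come no later**

Let $u$ be a history leading to $a$. We first show that free agents with the equilibrium start keep their average at or above $u$ on $[0,T]$ with probability at least $e^{-n(I(u)+o(1))}$.

Choose a grid on which $u$ varies by at most $\epsilon$ per cell and Eq. 2.2 holds with $K>C_T$. Among multipliers supported on the grid, maximize $\int(u+3\epsilon)\,d\lambda-\langle\Lambda_\theta\rangle$. A maximizer exists by the bound on $|\lambda|$ above. Reweight each agent's law by $\exp(\int x\,d\lambda-\Lambda_\theta)$.

Under the new law the agents remain independent. Their average at a grid point converges in probability to the derivative of $\langle\Lambda_\theta\rangle$ with respect to the mass at that point. By optimality this derivative is at least $u+3\epsilon$, with equality wherever the mass is positive. Undoing the reweighting, the average exceeds $u+2\epsilon$ at all grid points with probability at least $e^{-n(I_{3\epsilon}(u)+o(1))}$. Eq. 2.2 controls the times between grid points, and Eq. 3.4 lets us send $\epsilon$ to zero.

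We next connect universal defection to the equilibrium start. Let $v=0$ on $[0,1]$ and let $\dot v=\bar\rho(v)-v$ afterwards, so that $v$ increases to $f_-$. Start free agents at 0, drive them by $v$ for a time $S$, and then by $u$.

In the first phase their limiting average $m$ obeys $\dot m=\bar\rho(v)-m$. Hence $m-v=m(1)e^{1-t}>0$ for $t\ge1$, and their average stays at or above $v$ with probability tending to one.

At time $S$ an agent cooperates with a probability $\pi_\theta$ that lies between $(1-e^{-S})\rho_\theta(0)$ and $\rho_\theta(f_-)$, and tends to the latter as $S\to\infty$. The joint density relative to the equilibrium start is thus at least

$$\prod_i\frac{\pi_{\theta_i}}{\rho_{\theta_i}(f_-)}=e^{-n(w_S+o(1))},$$

where $w_S\to0$ by (A).

Success in each phase is an event that increases with the rings yielding 1 and decreases with the rings yielding 0. Such events are positively correlated, by the Harris–FKG inequality for Poisson processes [17]. By (C2), the real group therefore has $f(S+T)\ge a$ with probability at least $e^{-n(I(u)+w_S+o(1))}$, whatever its initial state.

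Finally, take $a=f_*-\delta$ with $\delta$ small, and choose $\rho_{min}>0$ so that $\rho_\theta(0)<\rho_{min}$ for a fraction of types less than $(1-f_*)/2$. If $f<f_*+\delta$ at time $S+T$, select $\lceil2\delta n\rceil$ defectors with $\rho_\theta(0)\ge\rho_{min}$. With probability at least $e^{-\delta n}(\delta\rho_{min})^{\lceil2\delta n\rceil}$, each of them reevaluates once and cooperates during the next $\delta$ units of time, while no other clock rings. From $f\ge f_*+\delta$, the average dynamics carries the group to $a'$ in bounded time with probability tending to one.

Now take $\delta$ small, $u$ nearly optimal and $S$ large. From any state, an outbreak occurs within a fixed time with probability at least $e^{-n(V+\zeta)}$, where $\zeta>0$ is as small as we please. Repeating the attempt gives $\mathbb E\,t_{a'}=O(e^{n(V+\zeta)})$, which completes the proof of Eq. 3.3.

**Uniform groups**

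We recall the classical solution for agents with a common response $\rho$ (see [6, 7]). At each ring, the number $k$ of cooperators rises or falls with probabilities

$$p_k^+=(1-k/n)\,\rho(k/n),\qquad p_k^-=(k/n)\,(1-\rho(k/n)).$$

The mean number $m_k$ of rings needed to go from $k$ to $k+1$ satisfies

$$p_k^+m_k-p_k^-m_{k-1}=1,\qquad m_k=\sum_{j\le k}\frac1{p_j^+}\prod_{l=j+1}^k\frac{p_l^-}{p_l^+}. \tag{3.5}$$

Write $\ell=\ln[\rho/(1-\rho)]$. The largest product determines the exponent:

$$V_{unif}[\rho]=\int_{f_-}^{f_*}\Big[\ln\frac f{1-f}-\ell(f)\Big]df=\int_{f_-}^{f_*}[f-\rho(f)]\,\ell'(f)\,df. \tag{3.6}$$

To see that the two integrals agree, let $D(r\|P)=r\ln\frac rP+(1-r)\ln\frac{1-r}{1-P}$. The integrands differ by the derivative of $D(f\|\rho(f))$, which vanishes at both ends.

# 4 Diversity versus Uncertainty

**Diversity is weaker than uncertainty**

Suppose that part of an agent's type is redrawn at every decision, while the remainder, described by a sigma-field $\mathcal G$, stays fixed. The response becomes the conditional average $\rho^{\mathcal G}=\langle\rho_\theta\mid\mathcal G\rangle$. This turns diversity into uncertainty without changing $\bar\rho$, and it preserves (A) and (B).

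*Every such conversion lowers the exponent or leaves it unchanged:*

$$V_{unif}[\bar\rho]\le V[\rho^{\mathcal G}]\le V[\rho]. \tag{4.1}$$

*Moreover, let $\Delta=\min_f|\rho_\theta(f)-\rho_{\theta'}(f)|$ for two independent types, let $\bar\ell=\ln[\bar\rho/(1-\bar\rho)]$, and let $B=2[\bar\ell(f_*)-\bar\ell(f_-)]$. Then*

$$V[\rho]\ge(1+c)\,V_{unif}[\bar\rho],\qquad c=\min\{1,\;2e^{-2B}\langle\Delta^2\rangle\}. \tag{4.2}$$

For Eq. 4.1, fix $u$ and $\lambda$, and put $\bar y=\langle y_\theta\mid\mathcal G\rangle$. Since $y(1-y)$ is concave and $\lambda$ is nonnegative, averaging Eq. 3.1 gives

$$d\bar y\le[\rho^{\mathcal G}(u)-\bar y]\,dt+\bar y(1-\bar y)\,d\lambda.$$

Thus $\bar y$ lies below the solution of Eq. 3.1 for the response $\rho^{\mathcal G}$, which has the same initial value. The conversion can only raise $\langle\Lambda_\theta\rangle$, and so can only lower the cost of each history. This proves the right inequality. The left one follows by averaging once more.

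For Eq. 4.2, take any history leading to $a$, and let

$$M(t)=\max\{f_-,\ \max_{t'\le t}u(t')\}.$$

Choose $d\lambda=(1+c)\,d\bar\ell(M)$. If $u(0)>f_-$, this includes an initial atom during which $M$ runs from $f_-$ to $u(0)$. Then $|\lambda|\le B$, and $u\ge M$ wherever $\lambda$ has mass.

For two types with $\rho_\theta-\rho_{\theta'}\ge\Delta>0$, the difference $Y=y_\theta-y_{\theta'}$ is nonnegative and satisfies $dY\ge(\Delta-Y)\,dt-Y\,d\lambda$. Hence $Y\ge\Delta e^{-\Gamma}$, and at all times

$$\operatorname{Var}y_\theta\ge\tfrac12e^{-2B}\langle\Delta^2\rangle\ge c/4.$$

With $\bar y=\langle y_\theta\rangle$, it follows that

$$(1+c)\langle y_\theta(1-y_\theta)\rangle=(1+c)\big[\bar y(1-\bar y)-\operatorname{Var}y_\theta\big]\le\bar y(1-\bar y).$$

Consequently

$$d\bar y\le[\bar\rho(M)-\bar y]\,dt+\bar y(1-\bar y)\,d\bar\ell(M).$$

The function $\bar\rho(M)$ satisfies this relation with equality, so $\bar y\le\bar\rho(M)$. Therefore

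$$I(u)\ge\int(u-\bar y)\,d\lambda\ge(1+c)\int_{f_-}^a[f-\bar\rho(f)]\,\bar\ell'(f)\,df.$$

Letting $a\to f_*$ proves Eq. 4.2.

In Eq. 2.1 any two distinct thresholds have $\Delta>0$, which gives the left inequality of Eq. 1.1. Eq. 4.1 shows further that $V(\sigma,\sigma')$ is nondecreasing in $\sigma'$ when $\sigma^2+\sigma'^2$ is held fixed.

**Groups of any size**

A related comparison holds without any limit in $n$. It is a dynamical counterpart of Hoeffding's observation that unequal success probabilities concentrate a sum of independent trials [18]. It needs neither (A) nor (B), and so also applies to binomial errors of perception, as used in [5].

*Suppose that the agents are ordered, with $\rho_1(f)\ge\dots\ge\rho_n(f)$ and $\bar\rho_n(f)>0$ for all $f$. Put $g_k=\bar\rho_n(k/n)-k/n$, and suppose that $\max(g_k,0)$ is nonincreasing for $0\le k<k^*$. Then*

$$\mathbb E\,t_{k^*/n}\ \ge\ \mathbb E\,t^{unif}_{k^*/n}, \tag{4.3}$$

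*where the right side refers to $n$ identical agents with response $\bar\rho_n$.*

The condition on $g_k$ holds, for example, if $g_k$ is convex on this range and $g_{k^*-1}\le0$.

Observe the diverse group at successive rings. For a given history of the number of cooperators, let $P(A)$ be the probability that this history occurs and that the current set of cooperators is $A$. We claim that

$$P(A\cup\{i\})\ge P(A\cup\{j\})\qquad\text{whenever }i<j\text{ and }i,j\notin A. \tag{4.4}$$

This is trivially true at the start. According as the count next rises, falls or stays the same, the new value of $nP(A)$ is

$$\sum_{l\in A}P(A\setminus\{l\})\rho_l,\qquad\sum_{l\notin A}P(A\cup\{l\})(1-\rho_l),\qquad P(A)\Big[\sum_{l\in A}\rho_l+\sum_{l\notin A}(1-\rho_l)\Big],$$

with responses evaluated at the old count. In each case, compare the expressions for $A\cup\{i\}$ and $A\cup\{j\}$ term by term, exchanging $i$ and $j$. Eq. 4.4 is preserved because $\rho_i\ge\rho_j$.

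Given the history of counts, the probability $\pi_i$ that agent $i$ is cooperating is therefore nonincreasing in $i$. If the current count is $k$, Chebyshev's sum inequality gives

$$C:=\frac1n\sum_i\pi_i\rho_i-\frac kn\bar\rho_n\ge0.$$

The conditional probabilities of a rise and a fall are $p_k^+-C$ and $p_k^--C$, where $p_k^\pm$ belong to the uniform group. Diversity thus leaves the drift alone and suppresses moves in both directions.

Since $g_k=p_k^+-p_k^-$, Eq. 3.5 can be written in the two forms

$$p_k^+(m_k-m_{k-1})=1-g_km_{k-1},\qquad g_km_k=1-p_k^-(m_k-m_{k-1}).$$

We have $g_0m_0=1$. If $g_{k-1}m_{k-1}\le1$, our hypothesis gives $g_km_{k-1}\le1$. The first identity then gives $m_k\ge m_{k-1}$, and the second gives $g_km_k\le1$. By induction, $m_k$ is nondecreasing for $k<k^*$.

Let $R(k)=m_k+\dots+m_{k^*-1}$, with $R(k^*)=0$. In the diverse group the conditional mean change of $R$ per ring is $-1+C(m_k-m_{k-1})\ge-1$, where $C=0$ at $k=0$. By optional stopping, the mean number of rings needed to reach $k^*$ is at least $R(0)$. Dividing by the ring rate $n$ gives Eq. 4.3.

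**Symmetric diversity hastens outbreaks**

We now keep the uncertainty fixed and add diversity. Let $\rho_b(f)=F((f-\theta_0-b)/\sigma)$, where the distribution function $F$ has a positive, continuous, even density. We require that

$$\frac{F'(z)^2}{F(z)(1-F(z))}\quad\text{be nonincreasing in }|z|. \tag{4.5}$$

This ratio is the Fisher information carried by one decision.

*Let the bias $b$ have any symmetric distribution not concentrated at zero. Suppose that the diverse group and the unbiased group both satisfy (A) and (B), with critical masses at most $1/2$. Mark the equilibria of the unbiased group by a superscript $0$, and let $\ell_0=\ln[\rho_0/(1-\rho_0)]$. Then $f_-^0<f_-<f_*\le f_*^0$, and*

$$V\le\int_{f_-}^{f_*^0}[f-\rho_0(f)]\,\ell_0'(f)\,df\;<\;V_{unif}[\rho_0]. \tag{4.6}$$

Put $\chi=\arcsin\sqrt F$. Eq. 4.5 says that the even function $\chi'$ is nonincreasing in $|z|$. It follows that $F'=\chi'\sin2\chi$ is strictly decreasing in $|z|$. For $z<0$ and $b>0$ we have $|z+b|<|z-b|$, so integration in $b$ gives

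$$\chi(z+b)+\chi(z-b)\ge2\chi(z),\qquad F(z+b)+F(z-b)>2F(z). \tag{4.7}$$

Both critical masses are at most $\theta_0$, because $\bar\rho(\theta_0)=\rho_0(\theta_0)=1/2$. Below $\theta_0$, the function $\rho_0$ is strictly convex and strictly less than $\bar\rho$. Hence $\rho_0(f)<f$ on $[f_-,f_*)$, and this interval lies inside $(f_-^0,f_*^0)$. This proves the ordering of the equilibria and, by Eq. 3.6, the strict inequality in Eq. 4.6.

The other inequality rests on a statement about a single decision. If $P=\rho_0(f)<1/2$ and $P\le r\le1/2$, there are probabilities $r_b$ such that

$$\langle r_b\rangle\ge r,\qquad\langle D(r_b\|\rho_b(f))\rangle\le D(r\|P). \tag{4.8}$$

If $\bar\rho(f)\ge r$, take $r_b=\rho_b$. Otherwise take $r_b=\rho_be^\gamma/(1-\rho_b+\rho_be^\gamma)$, with $\gamma>0$ chosen so that $\langle r_b\rangle=r$. By the symmetry of $b$, the mean relative entropy is then $\langle\gamma r-\frac12\ln\Pi_b\rangle$, where

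$$\Pi_b=(1-\rho_b+\rho_be^\gamma)(1-\rho_{-b}+\rho_{-b}e^\gamma).$$

Write $P=\sin^2\omega$, and write the smaller of $\rho_{\pm b}$ as $\sin^2(\omega-d)$, with $0\le d<\omega<\pi/4$. By Eq. 4.7 the larger is at least $\sin^2(\omega+d)$. The identity for a product of sums of two squares gives

$$\Pi_b\ge\big[\cos^2\omega-e^\gamma\sin^2\omega+(e^\gamma-1)\sin^2d\big]^2+e^\gamma\sin^22\omega.$$

If $e^\gamma\le\cot^2\omega$, the right side is at least its value at $d=0$, which is $(1-P+Pe^\gamma)^2$. Then

$$\gamma r-\tfrac12\ln\Pi_b\le\gamma r-\ln(1-P+Pe^\gamma)\le D(r\|P).$$

For larger $\gamma$, dropping the square gives $\gamma r-\frac12\ln\Pi_b\le\gamma(r-\frac12)-\ln\sin2\omega$. This bound is nonincreasing in $\gamma$, and at $e^\gamma=\cot^2\omega$ it equals the middle expression above. So it too is at most $D(r\|P)$, and Eq. 4.8 follows.

To pass from single decisions to histories, we use the entropy inequality $\Lambda_\theta\ge\mathbb E_{\mathcal Q_\theta}\int x\,d\lambda-H_\theta$. Here $\mathcal Q_\theta$ is any modified law for a free agent, and $H_\theta$ is its entropy relative to the true law. By Eq. 3.2,

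$$\langle\mathbb E_{\mathcal Q_\theta}x(t)\rangle\ge u(t)\ \text{ for all }t\quad\Longrightarrow\quad I(u)\le\langle H_\theta\rangle. \tag{4.9}$$

We let the diverse group follow the classical escape path of the unbiased one, which is its relaxation run backwards:

$$\dot u=u-\rho_0(u),\qquad u(0)=f_-.$$

This solution increases to $f_*^0$, and so reaches any $a\in(f_-,f_*)$ at a finite time $T$. The function $r(t)=\rho_0(u(t))$ is increasing and less than $1/2$. Since $u$ is bounded,

$$u(s)=\int_s^\infty e^{s-t}r(t)\,dt.$$

Define $\mathcal Q_b$ as follows, treating the initial state as a choice made at time 0. The clock keeps its law on $[0,\infty)$, and given the clock the choices are independent. A choice made at $s\le T$ and next reconsidered at $t$ equals 1 with the probability $r_b$ of Eq. 4.8, taken for $f=u(s)$ and $r=r(t)$.

The time to the next ring is exponential, so the mean level of cooperation is at least $u$ on $[0,T]$. Summing the entropies of the choices, Eqs. 4.8 and 4.9 give

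$$I(u)\le\mathcal K(0)+\int_0^\infty\mathcal K(s)\,ds,\qquad\mathcal K(s)=\int_s^\infty e^{s-t}D(r(t)\|r(s))\,dt.$$

The derivative of $D(r\|P)$ with respect to $\ln[P/(1-P)]$ is $P-r$. Hence

$$\mathcal K-\dot{\mathcal K}=[u-\rho_0(u)]\,\ell_0'(u)\,\dot u.$$

Since $\mathcal K(\infty)=0$, integrating this identity shows that the bound on $I(u)$ is exactly the integral in Eq. 4.6. This holds for every $a\in(f_-,f_*)$, and so proves Eq. 4.6.

For normal errors, Eq. 4.5 is a known property of the probit weight (see [19]), which we verify for completeness. Let $\phi=\Phi'$ and $P=\Phi(-z)$ for $z\ge0$. The logarithmic derivative of the ratio is $-g/[P(1-P)]$, where

$$g=2zP(1-P)-\phi\,(1-2P),\qquad g''=\phi\,q,\qquad q=(z^2-3)(1-2P)+2z\phi.$$

We have $q(0)=0$, and $q'=2z(1-2P)-4\phi$ increases from a negative value to infinity. So $g$ is first concave and then convex. Since $g(0)=g(\infty)=0$, it is nonnegative, as required.

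Now let the biases be normal, let $\theta_0\le1/2$, and suppose that $\Phi((f-\theta_0)/\tilde\sigma)=f$ has three solutions. The response is strictly convex below $\theta_0$ and strictly concave above it, so (B) holds with $f_*\le1/2$. The same is then true for the smaller width $\sigma$. Eq. 4.6 therefore applies, and Eq. 1.1 is established throughout this range of parameters.

**The size of the discrepancy**

For Gaussian errors the exponent can be evaluated almost exactly. Let $Q(s)$ be the threshold at quantile $s\in(0,1)$, and write $z_+=\max(z,0)$.

*For Eq. 2.1, with any threshold distribution of finite variance for which (B) holds,*

$$\frac W{\sigma^2}-1\;\le\;V\;\le\;\frac W{\sigma^2}+3\ln\frac1\sigma+6,\qquad W=\frac12\int_{f_-}^{f_*}\big(Q(s)-s\big)_+^2\,ds. \tag{4.10}$$

The leading term is the cost of recruiting agents in the order of their thresholds, each making just the error that it needs in order to join.

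Label types by $s$, and put $J(s,f)=(Q(s)-f)_+^2/2\sigma^2$, so that $\rho_s(f)\le e^{-J(s,f)}$. For the lower bound we use the dual potentials of this ordered assignment, as in optimal transport:

$$G(f)=\frac1{\sigma^2}\int_{f_-}^f(Q(v)-v)_+\,dv,\qquad\psi_s=\max_{f_-\le f\le a}[-J(s,f)-G(f)].$$

The function $\psi_s$ is nonincreasing in $s$. For $s\in[f_-,a]$ the maximum is attained at $f=s$, since the derivative in $f$ is nonnegative before that point and nonpositive after it.

Given a history leading to $a$, take $d\lambda=dG(M)$, with $M$ as before, and add a final atom of mass $J(a,a)$. Then

$$|\lambda|=-\psi_a,\qquad\int u\,d\lambda\ge a|\lambda|-\int_{f_-}^aG(s)\,ds.$$

The function $e^{\psi_s+\Gamma}$ is at least $\rho_s(M)$, and is therefore a supersolution of Eq. 3.1. Thus $y_s\le\min(1,e^{\psi_s+\Gamma})$, and integration gives

$$\Lambda_s\le\min\{|\lambda|,\ 1+(|\lambda|+\psi_s)_+\}.$$

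Using the first bound for $s<f_-$ and the second elsewhere,

$$\langle\Lambda_s\rangle\le a|\lambda|+1-\int_{f_-}^a[J(s,s)+G(s)]\,ds.$$

Hence $I(u)\ge\int_{f_-}^aJ(s,s)\,ds-1$. Letting $a\to f_*$ gives the lower bound.

For the upper bound, take $u(t)=f_-+t$, so that $T<1$, and set $\delta=\sigma^2$. We obtain $\mathcal Q_s$ by conditioning. A type $s\le\min(a,f_-+\delta)$ starts at 1 and has no ring. A type $s\in(f_-+\delta,a]$ has exactly one ring, which occurs while $u\in[s-\delta,s]$ and yields 1. Other types are left unchanged. Every type $s\le u(t)$ then cooperates at time $t$, and Eq. 4.9 gives

$$V\le1+\ln\frac1\delta-\int_0^{f_-}\ln\rho_s(f_-)\,ds-\int_{f_-}^{f_*}\ln\rho_s(s-\delta)\,ds. \tag{4.11}$$

At any equilibrium $f$ we have $f=\int_0^1\rho_v(f)\,dv\le s+\rho_s(f)$, so $\rho_s(f)\ge f-s$. Applied at $f_-$, this shows that the first integral in Eq. 4.11 contributes at most 1. Applied at $f_*$, it gives

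$$Q(s)\le f_*+\sigma\sqrt{2\ln(1/(f_*-s))}.$$

The existence of two equilibria forces $\sigma\le1/\sqrt{2\pi}$. Therefore $X_s=(Q(s)-s)_+$ satisfies

$$\int_{f_-}^{f_*}X_s\,ds\le\tfrac12+\sigma\sqrt{\pi/2}\le1.$$

Finally, the standard bound $-\ln\Phi(-z)\le z_+^2/2+\ln(1+z_+)+1$ gives

$$-\ln\rho_s(s-\delta)\le\frac{X_s^2}{2\sigma^2}+2X_s+\ln\frac1\sigma+1+\frac{\sigma^2}2.$$

Substitution in Eq. 4.11 completes the proof of Eq. 4.10.

As an example, take normal biases with $\sigma'=\kappa\sigma$ and $0<\theta_0\le1/2$, and let $\sigma\to0$. Then $f_-\to0$, $f_*\to\theta_0$ and $W\to\theta_0^3/6$, so that

$$V(\sigma,\kappa\sigma)\sim V(\sigma,0)\sim\frac{\theta_0^3}{6\sigma^2},\qquad V(\tilde\sigma,0)\sim\frac1{1+\kappa^2}\cdot\frac{\theta_0^3}{6\sigma^2}. \tag{4.12}$$

For $\kappa=1$, the ratio used in [5], renormalization halves the exponent, whereas the true exponent is unchanged to leading order.

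The same conclusion holds if $\sigma^2$ is proportional to $1/n$, as it is for binomial errors. With $\sigma'=\kappa\sigma$, all $n$ thresholds eventually lie within any given $\epsilon$ of $\theta_0$. The group is then sandwiched between uniform groups with thresholds $\theta=\theta_0\pm\epsilon$, for which

$$\ln\frac{p_k^-}{p_k^+}=\frac{(\theta-k/n)\,|\theta-k/n|}{2\sigma^2}+O(\ln n).$$

Eq. 3.5 now gives $\ln\mathbb E\,t_{a'}\sim n\theta_0^3/6\sigma^2$ for $\theta_0<a'<1$. This is of order $n^2$ and independent of $\kappa$, while the renormalized value is again smaller by the factor $1+\kappa^2$.

Eq. 4.10 also shows that a zero mean cannot replace symmetry in Eq. 4.6. Give 5% of the agents the threshold $-1.6$ and the rest the threshold $0.4$, so that the mean is $0.3$. As $\sigma\to0$ we find $W\to0.35^3/6$, compared with $0.3^3/6$ for the uniform group. For small $\sigma$, this skewed diversity delays the outbreak exponentially.

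# 5 Discussion

We have obtained the exponent of the outbreak time for groups with diverse monotone responses, where detailed balance is not available. The qualitative prediction of Huberman and Glance is correct for Gaussian errors, and for any noise satisfying Eq. 4.5: symmetric diversity shortens the life of the metastable state. Their renormalization of the uncertainty, although exact for the average dynamics, underestimates that lifetime by a factor exponential in the size of the group.

The reason is visible in the proof of Eq. 4.3. When differences persist, those who already cooperate tend to be the most willing, and those still to be recruited the most reluctant. Redrawing the differences at every decision removes this sorting. Two groups can therefore have identical equilibria and identical average responses to a disturbance, and yet differ exponentially in how long they resist change.

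Our results concern the first escape from universal defection or universal cooperation, with undelayed information. We have not treated the later stages of a stepwise transition, the duration of the transition, or the prefactor of the exponential. Nor have we shown that $V(\sigma,\sigma')$ decreases monotonically in $\sigma'$ at fixed $\sigma$, only that it lies below its value at $\sigma'=0$.

For an organization seeking cooperation, Eq. 4.10 indicates where effort is best spent. When errors are small, the wait is set by the members ranked between the defecting equilibrium and the critical mass. Each counts in proportion to the square of the gap between its threshold and the fraction of members more willing than itself.
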